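\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}}

\title{Ambiguity Averse Sellers and Informed Bidders:\\
A Cube-Root Law for Auction Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller trusts her independent and identically distributed (IID) model of the
bidders' values only up to a divergence $\eta$, and ranks auctions by worst-case
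revenue. Baik and Hwang (2022) show that she prefers the first-price to the
second-price auction if bidders act on her model. We show that, for small $\eta$,
the ranking is reversed if bidders know the true distribution. The second-price
auction loses revenue of order $\eta^{1/2}$. Every other auction in a family that
contains the first-price auction, the all-pay auction and the war of attrition
loses at least $(1-o(1))(6M^2\eta)^{1/3}$, where $M$ is an explicit average of a
bidder's gain from winning a tie. This expression is the exact asymptotic loss
whenever the winner's payment depends on her own bid. For the first-price auction
it is exact over all priors and all equilibria, including asymmetric, mixed and
non-monotone ones. The results hold for any number of bidders.
\end{abstract}

\section{Introduction}

The Revenue Equivalence Principle \citep{Myerson} gives a seller no reason to
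prefer one standard auction to another, and much of auction theory asks what
breaks the tie. Affiliated values favor the second-price auction over the
first-price auction \citep{MW}. Risk aversion of the bidders \citep{MR} or of the
seller \citep{WHR} does the opposite. \citet{BH} consider a seller who regards her
IID model as an approximation and maximizes revenue in the worst case over nearby
distributions. They find that the first-price auction is the best of four common
formats. In their analysis the bidders' beliefs are anchored at the seller's
model, so bids do not respond when the true distribution departs from it.

This paper studies the same seller facing bidders who know the true distribution.
This is the usual assumption about bidders, and it is the natural one when they
know the market better than the seller does. It makes the comparison harder. Each
distribution in the seller's set has its own equilibria, and most of these
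distributions are neither symmetric nor affiliated. We nevertheless compute
worst-case revenue to leading order in the radius $\eta$ of a divergence
neighborhood, for any number of bidders and any smooth positive value density.

The second-price auction loses revenue of order $\eta^{1/2}$, as would any fixed
function of the values. Theorem \ref{thm:law} shows that other auctions lose an
order of magnitude more. Their loss is at least, and if the winner's payment
depends on her own bid exactly,
\[
(1+o(1))\,(6M^2\eta)^{1/3},\qquad
M=\E\left[J\sqrt{\frac{1-F}{f}}\,\right].
\]
Here $F$ and $f$ are the seller's marginal distribution and density, and the
integrand is evaluated at the second-highest value. The function $J$, which we
call the \textit{margin}, is a bidder's gain from winning a tie rather than losing
it. It is the only feature of the auction that enters the formula.

The exponent has a simple source. When the margin is positive, bids are held up by
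the chance of a near-tie. Making near-ties less likely by a fraction $\eps$ lowers
revenue by order $\eps$. To deter all deviations, it is enough to do so on a strip
of width of order $\eps$ around the diagonal. The divergence of such a change is of
order $\eps^2\cdot\eps$. In the second-price auction the margin is zero, and bids
do not respond at all.

The harder part is to show that nothing worse can happen. Theorem \ref{thm:all}
does so for the first-price auction with no restriction on equilibrium: the same
constant holds over all priors in the neighborhood and all of their Bayes--Nash
equilibria.

Theorem \ref{thm:rank} then ranks the four formats. For small $\eta$, the
second-price auction is strictly best, and the first-price auction strictly beats
the all-pay auction and the war of attrition. This ordering differs from that of
Baik and Hwang and from that of the Linkage Principle. The effect can be large. In
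Example \ref{ex:uniform}, at $\eta=0.001$, the first-price auction can lose more
than $9\%$ of its revenue, while the second-price auction loses at most $3.2\%$.

In method, the closest work is \citet{BBM17}. They fix the value distribution, let
the information structure be arbitrary, and find that upward deviations determine
the lowest revenue of the first-price auction. We borrow the idea of bounding
revenue by a mixture of upward deviations. Because our adversary pays for each
change in the joint distribution, we must also control the variance of the gain
from deviating, and this determines both the exponent and the constant.

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the
main results. Section \ref{sec:four} ranks the four formats, and Section
\ref{sec:link} relates the ranking to earlier ones. Section \ref{sec:ext} allows
general payment rules and additional signals. Section \ref{sec:disc} reviews the
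literature and concludes.

\section{Model}\label{sec:model}

\subsection{Agents and preferences}

One object is sold to $n\ge2$ risk neutral bidders with private values
$\theta_i\in[0,1]$. Under the seller's \textit{reference belief} $P$, values are IID
with distribution $F$, whose density $f$ is positive and continuously
differentiable on $[0,1]$. We work with quantiles $u_i=F(\theta_i)$ and write
\[
v=F^{-1},\qquad x(z)=z^{n-1}.
\]
The subscripts $(1)$ and $(2)$ denote the highest and second-highest order
statistics. The seller's set of priors is the divergence neighborhood
\[
\Q_\eta=\{Q\ll P:\ D(Q\|P)\le\eta\},\qquad D(Q\|P)=\E_P\,\phi(dQ/dP).
\]
The function $\phi$ is convex on $\mathbb R_+$ and twice continuously
differentiable near $1$, with $\phi(1)=0$ and $\phi''(1)=1$. Examples are relative
entropy, $\phi(z)=z\log z$, and the $\chi^2$ divergence, $\phi(z)=(z-1)^2/2$. Priors
in $\Q_\eta$ may be correlated and asymmetric. The true prior $Q\in\Q_\eta$ is
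common knowledge among the bidders. A profile of possibly mixed strategies is an
\textit{equilibrium under $Q$} if no bidder can raise her $Q$-expected payoff.

We use the following standard bound \citep[compare][]{Lam}. The variable $Z$ may
also depend on random draws that are independent of the values.

\begin{lemma}\label{lem:div}
For $Q\in\Q_\eta$, bounded $Z$ and $\lambda>0$,
\[
|\E_QZ-\E_PZ|\le\frac\eta\lambda+(1+o(1))\frac\lambda2\,\E_PZ^2,
\]
where $o(1)\to0$ uniformly as $\lambda\|Z\|_\infty\to0$. In particular,
$|\E_QZ-\E_PZ|=O(\sqrt\eta)$ for uniformly bounded $Z$.
\end{lemma}
\begin{proof}
Subtracting a multiple of $z-1$, assume $\phi'(1)=0$. Then
$\phi^*(s):=\sup_{z\ge0}\{s(z-1)-\phi(z)\}=s^2/2+o(s^2)$. With $q=dQ/dP$, we have
$\E_P[\pm\lambda Z(q-1)]\le\E_P\phi(q)+\E_P\phi^*(\pm\lambda Z)$. For the last claim
take $\lambda=\sqrt\eta$.
\end{proof}

\subsection{Auctions and margins}

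Fix $\alpha,\gamma\in[0,1]$. In \textit{auction $(\alpha,\gamma)$}, bids are
nonnegative and the highest bid wins, with ties broken at random. A winner who bids
$b$ against a highest rival bid $b'$ pays $\alpha b+(1-\alpha)b'$. A loser who bids
$b$ pays $\gamma b$. The four corners are the second-price auction $II=(0,0)$, the
first-price auction $I=(1,0)$, the all-pay auction $A=(1,1)$ and the static war of
attrition $W=(0,1)$. Under $P$, all of these auctions earn
\[
R_0=\E_P\theta_{(2)}=\int_0^1(1-y)v(y)\,nx'(y)\,dy
\]
in their symmetric equilibria.

In the second-price auction, bidders play the dominant strategy. Its worst-case
revenue is $\R^{II}(\eta)=\inf_{Q\in\Q_\eta}\E_Q\theta_{(2)}$, and
\begin{equation}\label{eq:spa}
R_0-\R^{II}(\eta)=(1+o(1))\sqrt{2\eta\Var_P\theta_{(2)}}\qquad\text{as }\eta\to0.
\end{equation}
One inequality is Lemma \ref{lem:div} with $Z=\theta_{(2)}-R_0$ and the best
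$\lambda$. The other follows from the densities $1-\lambda Z$.

For $(\alpha,\gamma)\neq(0,0)$, let $\R^{\alpha,\gamma}(\eta)$ be the infimum of
$Q$-expected revenue over all $Q\in\Q_\eta$ and all equilibria under $Q$ in which
the bidders use a common strictly increasing strategy. This is the solution concept
of \citet{MW}; priors with no such equilibrium are disregarded. Let
$\underline\R^I(\eta)\le\R^I(\eta)$ be the corresponding infimum for the first-price
auction over \textit{all} equilibria.

Put $A(z)=\alpha x(z)+\gamma(1-x(z))$. The symmetric equilibrium $\beta_0$ under
$P$, as a function of the quantile, solves
\[
A\beta_0'=Jx',\qquad \beta_0(0)=0,\qquad\text{where } J:=v-(1-\gamma)\beta_0 .
\]
We call $J$ the \textit{margin}. A tied bidder gets $v-\beta_0$ if she wins and
$-\gamma\beta_0$ if she loses, and $J$ is the difference. Solving the linear
equation gives
\begin{equation}\label{eq:J}
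J(z)=\int_0^zv'(y)\exp\left(-(1-\gamma)\int_y^z\frac{x'}{A}\right)dy,
\end{equation}
so $0<J\le v$ on $(0,1)$. If $\alpha>0$, then $\beta_0$ and $J$ are continuous on
$[0,1]$. Finally, let
\begin{equation}\label{eq:M}
M=M(\alpha,\gamma)=\int_0^1J(y)\,(1-y)^{3/2}v'(y)^{1/2}\,nx'(y)\,dy>0.
\end{equation}
Since $u_{(2)}$ has density $(1-y)nx'(y)$ and $(1-y)v'(y)$ is the inverse hazard
rate, this is the quantity $M$ of the introduction.

\section{Main results}\label{sec:main}

Our first result gives the revenue lost to ambiguity in terms of the margin.

\begin{theorem}\label{thm:law}
Let $(\alpha,\gamma)\ne(0,0)$. As $\eta\to0$:

\noindent(i) $R_0-\R^{\alpha,\gamma}(\eta)\ge(1-o(1))\,(6M^2\eta)^{1/3}$.

\noindent(ii) If $\alpha>0$, then
$R_0-\R^{\alpha,\gamma}(\eta)=(1+o(1))\,(6M^2\eta)^{1/3}$.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

Part (i) does not rest on an unusual choice of equilibrium. The priors that prove
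it are symmetric, with Lipschitz densities that converge uniformly to that of $P$,
and the bids solve the usual first-order condition. Admitting further equilibria
could only lower worst-case revenue. The next theorem shows that, for the
first-price auction, it makes no difference to leading order.

\begin{theorem}\label{thm:all}
As $\eta\to0$,
\[
R_0-\underline\R^I(\eta)=(1+o(1))\,\big(6M(1,0)^2\eta\big)^{1/3}.
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

The constant can be understood as follows. Reduce the density of ties at quantile
$y$ by the fraction $\delta$. By the first-order condition, the marginal expected
payment at $y$ falls by $\delta Jx'$, and this lowers the payments of the mass $1-y$
of higher types. Now a bidder slightly below $y$ is tempted to raise her bid. Her
value is lower, which restrains her at the relative rate $v'/J$, so the density may
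recover at that rate as we leave the diagonal. The cheapest change is therefore a
triangular dip of depth $\delta$ and width $\delta J/v'$. Its divergence is
proportional to $\delta^3J/v'$. Balancing this cost against the benefit
$\delta J(1-y)$ makes $\delta$ proportional to $\sqrt{(1-y)v'}$, which gives
\eqref{eq:M}.

\subsection{Proof of Theorems \ref{thm:law} and \ref{thm:all}}\label{sec:proof}

Proposition \ref{prop:dip} carries out this construction.

\begin{proposition}\label{prop:dip}
Let $(\alpha,\gamma)\ne(0,0)$ and $c\in(0,1)$. Let $d\ge0$ be a nonzero $C^1$
function with compact support in $(0,1)$. For $w\le y$, define
\[
h(y,w)=\left(\eps d(y)-c\,\frac{v'(y)}{J(y)}(y-w)\right)^+,\qquad
\frac{dQ_\eps}{dP}=\frac{1-h(u_{(1)},u_{(2)})}{1-\E_Ph(u_{(1)},u_{(2)})}.
\]
Then, as $\eps\to0$,
\begin{equation}\label{eq:cost}
D(Q_\eps\|P)=(1+o(1))\,\frac{\eps^3}{6c}\int_0^1\frac{Jd^3}{v'}\,nx'\,dy .
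\end{equation}
For small $\eps$, auction $(\alpha,\gamma)$ has a symmetric strictly increasing
equilibrium under $Q_\eps$ with expected revenue
\begin{equation}\label{eq:benefit}
R_0-(1+o(1))\,\eps\int_0^1(1-y)Jd\,nx'\,dy .
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:dip}.
\end{proof}

Proposition \ref{prop:bound} is the converse.

\begin{proposition}\label{prop:bound}
Take a sequence $\eta\to0$, priors $Q\in\Q_\eta$, and equilibria under these priors,
with expected revenues $\Rev_Q$. Suppose that either

\noindent(S) $\alpha>0$ and the equilibria are symmetric and strictly increasing, or

\noindent(F) $(\alpha,\gamma)=(1,0)$.

\noindent Then $\limsup\,(R_0-\Rev_Q)/\eta^{1/3}\le(6M^2)^{1/3}$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:bound}.
\end{proof}

To prove it, we construct a mixture of small upward deviations. Evaluated under
$P$, their gain is roughly the revenue shortfall. Under $Q$ they are unprofitable,
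and Lemma \ref{lem:div} bounds the difference through their variance. When
strategies are not monotone, raising every bid in the same way does not give the
sharp constant. Instead, each bid level is crossed by the highest-value types
among those who bid below it. This keeps the variance of the monotone case without
reducing the gain to leading order.

\begin{proof}[Proof of Theorems \ref{thm:law} and \ref{thm:all}]
In Proposition \ref{prop:dip}, choose $\eps$ so that the leading term of
\eqref{eq:cost} equals $c\eta$. Then $Q_\eps\in\Q_\eta$ for small $\eta$, and
\eqref{eq:benefit} gives
\[
\liminf_{\eta\to0}\frac{R_0-\R^{\alpha,\gamma}(\eta)}{\eta^{1/3}}\ge
(6c^2)^{1/3}\,\frac{\int(1-y)Jd\,nx'}{\big(\int(Jd^3/v')\,nx'\big)^{1/3}} .
\]
Let $c\uparrow1$ and let $d$ converge boundedly to $\sqrt{(1-y)v'(y)}$. Both
integrals tend to $M$, which proves Theorem \ref{thm:law}(i). Case (S) of
Proposition \ref{prop:bound} gives part (ii). Case (F) and
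$\underline\R^I\le\R^I$ give Theorem \ref{thm:all}.
\end{proof}

\section{Comparison between commonly studied auctions}\label{sec:four}

Theorems \ref{thm:law} and \ref{thm:all} reduce the comparison of auctions to a
comparison of margins.

\begin{theorem}\label{thm:rank}
(i) For each $(\alpha,\gamma)\ne(0,0)$, we have
$\R^{II}(\eta)>\R^{\alpha,\gamma}(\eta)$ for all small $\eta>0$.

\noindent(ii) $M(\alpha,\gamma)$ is strictly increasing in $\gamma$. If $\gamma<1$,
it is strictly increasing in $\alpha$.

\noindent(iii) For all small $\eta>0$,
\[
\R^{II}(\eta)>\R^I(\eta)\ge\underline\R^I(\eta)>\max\{\R^A(\eta),\R^W(\eta)\}.
\]
Moreover, $\R^W(\eta)\le\R^A(\eta)+o(\eta^{1/3})$.
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{eq:spa} and Theorem \ref{thm:law}(i). Part (ii) follows
from \eqref{eq:J}, because $(1-\gamma)/A(z)$ is strictly decreasing in $\gamma$, and
in $\alpha$ if $\gamma<1$. For (iii), note that $J=v$ when $\gamma=1$. Hence
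$M(1,0)<M(1,1)=M(0,1)$, and Theorems \ref{thm:law} and \ref{thm:all} apply.
\end{proof}

The next example shows that the reversal is not confined to tiny neighborhoods.

\begin{example}\label{ex:uniform}
Let $n=2$ and let $F$ be uniform, so that $R_0=1/3$. Then $M(1,0)=4/35$ and
$M(1,1)=8/35$. The leading losses are about $0.333\,\eta^{1/2}$ in the second-price
auction, $0.428\,\eta^{1/3}$ in the first-price auction and $0.679\,\eta^{1/3}$ in
the all-pay auction.

For the $\chi^2$ divergence, $\R^{II}(\eta)>\R^I(\eta)$ for every $\eta\in(0,1/9)$.
First, by the Cauchy--Schwarz inequality and $\Var_P\theta_{(2)}=1/18$, the
second-price auction loses at most the fraction $\sqrt\eta$ of $R_0$. Next, for
$\ell\in(0,1]$, let
\[
\frac{dQ}{dP}=\rho\Big(\frac{\theta_{(2)}}{\theta_{(1)}}\Big),\qquad
\rho(s)=\frac{\min\{e^\ell,1/s\}}{1+\ell},\qquad a=\frac1{2+\ell}.
\]
Under $P$, the ratio $\theta_{(2)}/\theta_{(1)}$ is uniform and independent of
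$\theta_{(1)}$. Put $r(z)=\rho(\min\{z,1/z\})$. Against the strategy $a\theta$, a
bidder who bids $a\theta z$, with $z\le1/\theta$, earns a payoff proportional to
$(1-az)\int_0^zr$. Its derivative vanishes at $z=1$. Its second derivative is
$(1-az)r'-2ar$, which is nonpositive because $a\ge1/3$. So $a\theta$ is an
equilibrium, with revenue $2a/3$, and the fraction lost is $\ell/(2+\ell)$. The
divergence is
\[
\eta(\ell)=\frac{e^\ell-1-\ell-\ell^2/2}{(1+\ell)^2}\le\frac{\ell^3}{4(1+\ell)^2},
\]
so $\sqrt{\eta(\ell)}<\ell/(2+\ell)$. This covers $\eta\le\eta(1)$, and $\ell=1$
covers the remaining $\eta<1/9$. Taking $\ell=0.2$, for which $\eta(\ell)<0.001$,
gives the figures in the introduction.
\end{example}

\section{Relation to the Linkage Principle}\label{sec:link}

The Linkage Principle favors auctions in which the winner pays a rival's bid, and
also auctions in which bids are sunk \citep{MW,KM}. \citet{BH} find that ambiguity
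counts against both features. Theorem \ref{thm:rank} agrees with each of these
results on one feature. Charging the winner her rival's bid narrows the margin and
protects revenue. Sinking the bids widens the margin and exposes revenue.

There is no contradiction with Baik and Hwang. With bids held fixed, a change of
prior only reweights outcomes, and their comparison is between effects of order
$\eta^{1/2}$. With informed bidders these effects are outweighed by the response of
bids, which is of order $\eta^{1/3}$.

Nor does our ranking follow from the Linkage Principle. The priors of Proposition
\ref{prop:dip} are not affiliated, since their densities dip along the diagonal.
The equilibrium responds at first order to the density on the diagonal, a set of
probability zero, and a divergence controls this density only weakly.

\section{Extensions}\label{sec:ext}

\subsection{General payment rules}

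The cube-root loss does not depend on linear payments. Suppose that the winner pays
$W(b,b')$ and a loser pays $L(b)$. Assume that $W$ and $L$ are $C^2$ on
$\mathbb R^2$ and $\mathbb R$, and nonnegative at nonnegative bids, with
$W(0,0)=L(0)=0$. Define worst-case revenue $\R(\eta)$ as before.

\begin{proposition}\label{prop:general}
Suppose that $\partial_1W>0$, and that either $L\equiv0$ or $L'>0$. Suppose that
under $P$ there is a continuous symmetric equilibrium $\beta_0$ with $\beta_0(0)=0$,
which has a continuous positive derivative on $(0,1]$. Then
$J:=v-W(\beta_0,\beta_0)+L(\beta_0)$ is positive on $(0,1]$, and with $M$ as in
\eqref{eq:M},
\[
R_0-\R(\eta)\ge(1-o(1))\,(6M^2\eta)^{1/3}.
\]
In particular, the second-price auction is strictly better for all small $\eta>0$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

\subsection{Additional information}

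The seller may also fear that bidders learn something about their rivals. Let each
bidder observe a signal $s_i$ as well as her value. Allow any joint law of values
and signals that lies within divergence $\eta$ of some law under which the pairs
$(\theta_i,s_i)$ are independent and each $\theta_i$ has distribution $F$. Theorem
\ref{thm:all} remains true, with the same constant. The proof of case (F) applies
without change, because it uses only Lemma \ref{lem:div} and the independence of
the value--bid pairs under the reference law.

\section{Discussion}\label{sec:disc}

\subsection{Related literature}

\noindent\textit{Auctions with ambiguity or revenue risk.}
\citet{Lo}, \citet{BOP} and \citet{BH} study maxmin sellers in the sense of
\citet{GS}, with the bidders' beliefs fixed in advance. \citet{WHR} and
\citet{Bojko} show that, in the IID model, the first-price auction has the least
risky revenue among broad classes of efficient auctions. Baik and Hwang treat two
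bidders, neighborhoods of any size and a larger class of sets of priors. We treat
any number of bidders and let the equilibrium move with the prior, but our general
results concern small divergence neighborhoods.

\medskip
\noindent\textit{Robust auction design.}
\citet{BBM17,BBM19} and \citet{Zhang} compute revenue guarantees over all
information structures, and the latter two papers find that they favor the
first-price auction. \citet{CE} justify dominant-strategy mechanisms when beliefs
are unrestricted, and \citet{Bachrach} do so when the seller knows only the means
of certain order statistics. Our argument for the second-price auction needs only
a small doubt about the prior, and keeps a common prior among the bidders. It
applies, however, to a class of auctions rather than to all mechanisms.

\medskip
\noindent\textit{Perturbations of the prior.}
\citet{deCastro} shows that the classical rankings can fail without affiliation.
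\citet{BCD} and \citet{Makur} show that Bayesian mechanisms remain approximately
truthful under nearby priors, and evaluate revenue at truthful play.
\citet{Trivedi} study the welfare of first-price equilibria under weak dependence.
Square-root losses are familiar from approximate optimization and approximate
specification \citep{BM,MP}; for first-price auctions, see also the recent preprint
\citet{Shortfall}. An equilibrium under $Q\in\Q_\eta$ is an
$O(\sqrt\eta)$-equilibrium under $P$, so a square-root bound would give only
$\eta^{1/4}$. We know of no earlier result with the exponent $1/3$ or the constant
\eqref{eq:M}.

\subsection{Conclusion}

When bidders know the distribution that the seller has only approximated, the
revenue at stake in an auction is governed by its margin. A positive margin costs
order $\eta^{1/3}$. The second-price auction has no margin and costs order
$\eta^{1/2}$.

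Three questions remain open. For $\alpha=0$, which includes the war of attrition,
we have bounded the loss only from below. We have not determined the ranking for
large neighborhoods. Finally, our assumptions exclude sets of priors defined by
contamination or by bounds on the likelihood ratio, which limit the depth of a dip
directly.

\appendix

\section{Proof of Proposition \ref{prop:dip}}\label{app:dip}

Throughout the appendices, $C$ denotes constants that do not depend on $\eps$. Let
$d$ be supported in $[y_0,y_1]\subset(0,1)$ and put $\kappa=cv'/J$, which is $C^1$
and positive on $[y_0,y_1]$. The function $h$ is Lipschitz, satisfies
$0\le h\le C\eps$, and vanishes unless $y\in[y_0,y_1]$ and $y-w\le C\eps$. Where
$h>0$, we have $\partial_wh=\kappa(y)$ and $\partial_yh=-\kappa(y)+O(\eps)<0$.

\step{1}{Divergence.}
The pair $(u_{(1)},u_{(2)})$ has density $nx'(w)$ on $\{w\le y\}$. Hence
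$\E_Ph=O(\eps^2)$ and
\[
\E_Ph^2=(1+o(1))\,\eps^3\int\frac{d^3}{3\kappa}\,nx'\,dy .
\]
The density $q=dQ_\eps/dP$ tends uniformly to $1$, so
$D(Q_\eps\|P)=(\frac12+o(1))\E_P(q-1)^2$. This gives \eqref{eq:cost}, and also
$\E_P(q-1)^2=O(\eps^3)$.

\step{2}{Beliefs.}
For a bidder with quantile $u$, the highest rival quantile has a density
proportional to $p_u(y)=x'(y)(1-k_u(y))$, where
\[
k_u(y)=h(u,y)\quad\text{if }y\le u,\qquad
k_u(y)=\E\,h(y,\max\{u,w\})\quad\text{if }y\ge u .
\]
Here $w$ is the largest of $n-2$ independent uniform draws from $[0,y]$, and $w=0$
if $n=2$. The function $k$ is continuous, and it has the following properties.
\begin{itemize}
\item[(a)] $k_u(u)=\eps d(u)$, $0\le k\le C\eps$, and $k_u(y)=0$ for
$y\notin[y_0/2,y_1]$. Also $k_u(y)=O(\eps^2)$ if $|u-y|>C\eps$, so
$\int k_u=O(\eps^2)$.
\item[(b)] $k_u(y)$ is Lipschitz in $u$, and $\partial_uk_u(y)=0$ if $|u-y|>C\eps$.
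The derivative can be positive only if $u<y$ and $y\in[y_0,y_1]$, and it is then at
most $\kappa(y)$.
\end{itemize}
Put $A_u(z)=\alpha\int_0^zp_u+\gamma\int_z^1p_u$. Since $k_u$ vanishes near both
endpoints, (a) and (b) give, uniformly in $u$ and $z\in(0,1)$,
\begin{equation}\label{eq:Au}
A_u(z)=(1+O(\eps^2))A(z),\qquad \partial_u\log A_u(z)=O(\eps).
\end{equation}

\step{3}{The strategy.}
Let $\nu(z)=p_z(z)/A_z(z)=(1+O(\eps))\,x'(z)/A(z)$, and define
\[
\beta(z)=\int_0^zv(y)\nu(y)\exp\Big(-(1-\gamma)\int_y^z\nu\Big)dy,\qquad
J_\eps=v-(1-\gamma)\beta .
\]
Then $\beta'=J_\eps\nu$. Integration by parts shows that $J_\eps$ is given by
\eqref{eq:J} with $\nu$ in place of $x'/A$. So $J_\eps>0$ on $(0,1)$ and $\beta$ is
strictly increasing. Also $J_\eps=J+O(\eps)$ uniformly, because
$e^{-s(1+O(\eps))}-e^{-s}=O(\eps)$ uniformly in $s\ge0$.

\step{4}{$\beta$ is an equilibrium.}
Up to a positive factor, type $u$'s payoff from bidding $\beta(z)$ is
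\[
\Pi(u,z)=\int_0^z\big[v(u)-\alpha\beta(z)-(1-\alpha)\beta(y)\big]p_u(y)\,dy
-\gamma\beta(z)\int_z^1p_u .
\]
Differentiating,
\[
\partial_z\Pi(u,z)=A_u(z)\big[\Lambda(u,z)-\Lambda(z,z)\big],\qquad
\Lambda(u,z)=\big[v(u)-(1-\gamma)\beta(z)\big]\frac{p_u(z)}{A_u(z)} .
\]
As in \citet{KM}, we check monotonicity of $\Lambda$ in $u$. The set of $u$ with
$\Lambda(u,z)>0$ is an upper interval that contains $z$. On it, by \eqref{eq:Au},
\[
\partial_u\log\Lambda=\frac{v'(u)}{v(u)-(1-\gamma)\beta(z)}
-\frac{\partial_uk_u(z)}{1-k_u(z)}+O(\eps).
\]
The first term is at least $\min v'>0$. By (b), $\partial_uk_u(z)$ can be positive
only if $z\in[y_0,y_1]$ and $|u-z|\le C\eps$. In that case the right side is at
least $(1-c)v'(z)/J(z)-C\eps$. So for small $\eps$, $\Lambda(\cdot,z)$ increases
where it is positive. Thus $\partial_z\Pi(u,z)$ has the sign of $u-z$, and $z=u$ is
optimal. Bids outside the range of $\beta$ do no better than the limits $z\to0$ and
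$z\to1$.

\step{5}{Revenue.}
Let $e(z)=A(z)\beta(z)+(1-\alpha)\int_0^z\beta x'$ be the expected payment of type
$z$ when $\beta$ is played but values are drawn from $P$. By (a) and \eqref{eq:Au},
\[
e'=A\beta'+(v-J_\eps)x'=\big(v-\eps dJ+O(\eps^2)\big)x' .
\]
Revenue under $P$ is $n\int_0^1(1-y)e'(y)\,dy$, which equals the expression
\eqref{eq:benefit}. It remains to change the measure. If $\gamma<1$, then
$\beta\le1/(1-\gamma)$. If $\gamma=1$, then $\beta\le-C\log(1-x)$. So realized
revenue is bounded in $L^2(P)$. By Step 1 and the Cauchy--Schwarz inequality,
passing to $Q_\eps$ changes its mean by $O(\eps^{3/2})$. \qed

\section{Proof of Proposition \ref{prop:bound}}\label{app:bound}

Put $\eps=\eta^{1/3}$. Limits are taken along the given sequence, and we pass to
subsequences freely.

We may assume that bids are uniformly bounded. A bid above $1/\alpha$ never does
better than a bid of zero, and does strictly worse when it wins. Since the highest
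bid wins, such bids have $Q$-probability zero. In case (F), replace them by zero. In
case (S), replace them by a strictly increasing continuation with values in
$(1/\alpha,1/\alpha+1]$. Neither change affects equilibrium or revenue under $Q$.

From now on, $\E$ and $\Pr$ refer to these strategies with values drawn from $P$.
Let $\Rev_P$ be the resulting expected revenue. By Lemma \ref{lem:div},
$\Rev_Q-\Rev_P=O(\sqrt\eta)=o(\eps)$, so it suffices to bound $\Rev_P$.

Write bidder $i$'s bid as $B_i(t_i)$, where $B_i$ is nondecreasing and her
\textit{bid rank} $t_i$ is uniform on $(0,1)$ under $P$. She can generate $t_i$ from
her value and private randomization, so the pairs $(u_i,t_i)$ are independent under
$P$. In case (S), $t_i=u_i$ and $B_i$ is the common strategy. Break ties by
independent random priorities that the bidders do not observe. Then there is a
random threshold $\tau_i\in[0,1]$ such that the bid $B_i(z)$ wins if $z>\tau_i$ and
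loses if $z<\tau_i$. Under $P$, it is independent of $(u_i,t_i)$. Let $X_i(z)$ and
$e_i(z)$ be the winning probability and the expected payment of the bid $B_i(z)$.
Both are nondecreasing. Off a countable set, $X_i$ is the distribution function of
$\tau_i$. Also $\Rev_P=\sum_i\int e_i$.

Let $\psi(y)=v(y)-(1-y)v'(y)$ be the virtual value, and let
\[
N_i(y)=\E\big[\,|u_i-y|\;\one\{y\text{ lies between }u_i\text{ and }t_i\}\big],
\qquad r_i(y)=\Pr(t_i<y<u_i).
\]
These measure the failure of monotonicity at $y$. Because $u_i$ and $t_i$ are both
uniform, $r_i(y)=\Pr(u_i<y<t_i)$. Because $u_i$ has density one, each of these two
events contributes at least $r_i(y)^2/2$ to $N_i(y)$. Hence $r_i^2\le N_i$.

\subsection{Stability of equilibrium}

\begin{lemma}\label{lem:stable}
For every bidder $i$:

\noindent(i) $\E N_i(\tau_i)=O(\eps^2)$.

\noindent(ii) $X_i\to x$ pointwise on $(0,1)$, and
$\sum_k\int\psi X_k\ge R_0-o(\eps)$.

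\noindent(iii) $B_i\to\beta_0$ uniformly on $(0,1-\delta]$ for every $\delta>0$.
\end{lemma}

\begin{proof}
In case (S), $N_i=0$ and $X_i=x$, so (i) and (ii) are immediate. We drop the index
$i$ when we consider one bidder.

\step{1}{Part (i) in case (F).}
Let $\Gamma=\E[v(u)(X(u)-X(t))]$ and $\Delta=|X(u)-X(t)|$. Since
$\Pr(u>y)=\Pr(t>y)$ for every $y$,
\begin{equation}\label{eq:Gamma}
\Gamma=\E\big[(v(u)-v(\tau))(\one\{u>\tau\}-\one\{t>\tau\})\big]
\ge(\min v')\,\E N(\tau)\ge0 .
\end{equation}
Therefore $\E\Delta=2\E r(\tau)\le C\sqrt\Gamma$.

Consider switching from $b=B(t)$ to $b'=B(u)$. Let $Y$ be the realized gain and
$G=\E[Y\mid u,t]$. Expected payments cancel, so $\E G=\Gamma$. If $I$ and $I'$
indicate winning with $b$ and with $b'$, then
\[
Y=(v(u)-\max\{b,b'\})(I'-I)-(b'-b)\min\{I,I'\}.
\]
Given $(u,t)$, the first term has mean absolute value at most $\Delta$, and the
second has a constant sign. Hence $\E[|Y|\mid u,t]\le|G|+2\Delta$. Now switch only
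when $G>0$. The gain $Z=Y\one\{G>0\}$ satisfies $|Z|\le2$ and $\E_QZ\le0$. Lemma
\ref{lem:div} with $\lambda=\eps$ gives, for small $\eps$,
\[
\E G^+\le\eps^2+\eps\,\E Z^2\le\eps^2+2\eps\,(\E G^++2\E\Delta).
\]
Thus $\Gamma\le\E G^+\le C\eps^2+C\eps\sqrt\Gamma$, so $\Gamma=O(\eps^2)$. By
\eqref{eq:Gamma}, part (i) follows.

\step{2}{Part (ii) in case (F).}
We prove a quantitative form of the efficiency of symmetric first-price auctions
\citep[see][for exact equilibria]{CH}. Let $H_k$ be the distribution function of
$k$'s bid, and let $\bar b(u)=\inf\{b:\prod_kH_k(b)\ge u^n\}$. Then
$\bar b(u_{(1)})$ is distributed as the highest bid, so $\Rev_P=n\int\bar b\,x$.

Let type $u$ deviate to $\bar b(u)+\delta$ if $v(u)>\bar b(u)$, and to zero
otherwise. By the arithmetic--geometric mean inequality,
\[
\sum_i\prod_{k\ne i}H_k(\bar b(u))\ge n\Big(\prod_kH_k(\bar b(u))\Big)^{(n-1)/n}
\ge nx(u).
\]
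So the $n$ unilateral deviations have total expected payoff at least
\[
n\int(v-\bar b)^+x-n\delta\ \ge\ \E v(u_{(1)})-\Rev_P-n\delta .
\]
Let $w$ be the winner. Total expected payoff without deviations is
$\E v(u_w)-\Rev_P$. The deviations are unprofitable under $Q$, so Lemma
\ref{lem:div} and $\delta\to0$ give $\E v(u_{(1)})-\E v(u_w)\le C\sqrt\eta$.

By \eqref{eq:Gamma}, $\E v(u_w)\le\sum_k\int vX_k=\E v(t_w)$. The ranks $t_k$ are
IID uniform, so $\E v(u_{(1)})=\E v(t_{(1)})$. It follows that
$\E[t_{(1)}-t_w]\le C\sqrt\eta$. As $\psi$ is Lipschitz,
\[
\sum_k\int\psi X_k=\E\psi(t_w)\ge\E\psi(t_{(1)})-C\sqrt\eta=R_0-o(\eps).
\]
Moreover, $t_{(1)}-t_{(2)}$ has a fixed atomless law, so
$\int|X_i-x|\le\Pr(t_w\ne t_{(1)})\to0$. Monotonicity gives pointwise convergence.

\step{3}{Part (iii).}
By Helly's theorem, every subsequence has a further subsequence along which
$B\to B^*$ pointwise. In both cases, $e$ then converges pointwise to
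\[
e^*(z)=A(z)B^*(z)+(1-\alpha)\int_0^zB^*x' .
\]
For measurable $\zeta:(0,1)\to(0,1)$, consider the deviation to $B(\zeta(u))$. Lemma
\ref{lem:div} and $\Gamma\ge0$ give, in the limit,
\[
\int\big[v(u)x(\zeta(u))-e^*(\zeta(u))\big]du\le\int\big[vx-e^*\big].
\]
So almost every $u$ maximizes $v(u)x(z)-e^*(z)$ over the continuity points $z$ of
$e^*$. For $u<u'$ in a set of full measure, therefore,
\[
v(u)[x(u')-x(u)]\le e^*(u')-e^*(u)\le v(u')[x(u')-x(u)].
\]
Summing over fine partitions and using monotonicity, we get
$e^*(z)=e^*(0+)+\int_0^zvx'$. Here $e^*(0+)=0$. In case (F) this holds because
$e^*\le x$. In case (S), types below $\delta$ can bid zero, so
$\int_0^\delta(vx-e^*)\ge0$ for every $\delta$.

Thus $B^*$ and $\beta_0$ generate the same payments. The function
$U(z)=\int_0^z(B^*-\beta_0)x'$ then satisfies $U(0)=0$ and
$U'=-(1-\alpha)Ux'/A$. So $U^2$ is nonincreasing, $U=0$, and $B^*=\beta_0$ on
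$(0,1)$. Pointwise convergence of nonnegative monotone functions to the continuous
function $\beta_0$, with $\beta_0(0)=0$, is uniform on $(0,1-\delta]$.
\end{proof}

By part (ii), the law of $\tau_i$ converges weakly to the law with density $x'$.

\subsection{The deviation}

Let $s=(6/M)^{1/3}$ and $\sigma^*(y)=sJ(y)\sqrt{(1-y)/v'(y)}$. Fix an integer
$K\ge2$. Constants may depend on $K$ until the last step. Steps 1--4 concern one
bidder.

\step{1}{Construction.}
Put $a_0=0$. By Lemma \ref{lem:stable}(i) and (ii), for $j=1,\dots,K-1$ we can choose
\[
a_j\in\Big(\frac{j-1/2}{K},\frac jK\Big)\qquad\text{with}\qquad
N(a_j)=O(\eps^2),\quad\text{hence}\quad r(a_j)=O(\eps).
\]
Pass to a subsequence along which the $a_j$ converge. Their limits divide $[0,1]$
into $K$ blocks, numbered $0,\dots,K-1$. Let $\sigma_j$ be $1/K$ plus the maximum of
$\sigma^*$ on $[\frac{j-1}K,\frac{j+1}K]\cap[0,1]$. Let $\sigma$ be the step function
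equal to $\sigma_j$ on block $j$, and put $S_j=\eps\sigma_j$. Then
$\sigma\ge\sigma^*$, and $\sigma\to\sigma^*$ uniformly as $K\to\infty$.

Let $(u',t')$ be an independent copy of $(u,t)$. For a fixed number $u$, define
\[
m_j(u,y)=\Pr(a_j\le t'\le y,\ u'>u),\qquad
\omega_j(y)=\frac2{S_j^2}\big(S_j-m_j(u,y)\big)^+\,\one\{a_j\le t\le y\}.
\]
Thus $\omega_j(y)$ puts weight on the highest-value types, of total mass at most
$S_j$, among those whose bid rank lies in $[a_j,y]$. Since $u$ is atomless, on the
event $\{a_j\le t\le y\}$ the variable $m_j(u,y)$ has density one on $[0,y-a_j]$.
Hence
\[
\mu_j(y):=\E\omega_j(y)=\int_0^{(y-a_j)^+}\frac2{S_j^2}(S_j-m)^+\,dm
\]
rises continuously from $0$ at $a_j$ to $1$ at $a_j+S_j$. For $y\ge a_j+S_j$, we
also have
\begin{equation}\label{eq:moments}
\E[\omega_j(y)\,m_j(u,y)]=\frac{S_j}3,\qquad \E\,\omega_j(y)^2=\frac4{3S_j}.
\end{equation}
With $\mu_K=0$, set
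\[
\omega(y)=(1-y)\sum_{j=0}^{K-1}\big(1-\mu_{j+1}(y)\big)\,\omega_j(y).
\]
For small $\eps$ we have $\mu_j\mu_{j+1}=\mu_{j+1}$, so
\begin{equation}\label{eq:flow}
\E\omega(y)=(1-y)\mu_0(y),\qquad 0\le\omega(y)\le C(1-y)/\eps .
\end{equation}
On a compact subset of the interior of block $j$, eventually
$\omega=(1-y)\omega_j$.

For each $(u,t)$, the function $\omega$ is Lipschitz and nonincreasing on $[t,1]$,
and $\omega(1)=0$. Let $\pi(z)$ be the realized payoff from bidding $B(z)$, and put
\[
Z_i=\int_t^1\big[\pi(z)-\pi(t)\big]\big(-\omega'(z)\big)\,dz .
\]
This is a multiple $C/\eps$ of the gain from a mixed deviation. So $\E_QZ_i\le0$ and
$|Z_i|\le C/\eps$.

\step{2}{The types with positive weight.}
We have $\Pr(t'\le y,\,u'>u)\ge y-u$. For $u>a_j$, it follows that
\[
m_j(u,y)\ge y-u-\Pr(t'<a_j,\,u'>u)\ge y-u-\min\Big\{r(a_j),\frac{N(a_j)}{u-a_j}\Big\}.
\]
For $u\le a_j$, we have $m_j(u,y)\ge m_j(a_j,y)\ge y-a_j-r(a_j)$. Consequently,
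\begin{equation}\label{eq:local}
\omega_j(y)>0\quad\Longrightarrow\quad a_j\le t\le y\le\max\{u,a_j\}+C\eps .
\end{equation}
If moreover $y\ge a_j+\delta$ for a fixed $\delta>0$, then eventually
$u-a_j\ge\delta/2$, and
\begin{equation}\label{eq:sharp}
y-u\le m_j(u,y)+O(\eps^2).
\end{equation}

\step{3}{The mean of $Z_i$.}
The weight on deviations that turn a loss into a win is $\omega(\tau)$. Integrating
payments by parts and using \eqref{eq:flow},
\begin{equation}\label{eq:mean0}
\E Z_i=\E[v(u)\omega(\tau)]-\int_{(0,1)}(1-y)\mu_0(y)\,de(y)
\ \ge\ \E[v(u)\omega(\tau)]-\int e .
\end{equation}
Let $V(y)=\E[\omega(y)(v(y)-v(u))]$, so that
$\E[v(u)\omega(\tau)]=\E[(1-\tau)\mu_0(\tau)v(\tau)]-\E V(\tau)$.

First, $1-\mu_0$ is supported on $[0,S_0]$, where $v=O(\eps)$, and
$\Pr(\tau\le S_0)\to0$. Since $(1-y)v(y)=\int_y^1\psi$, we get
\[
\E[(1-\tau)\mu_0(\tau)v(\tau)]=\int\psi X-o(\eps).
\]
Second, \eqref{eq:local} gives $(y-u)^+\le(a_j-u)^++C\eps$ whenever
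$\omega_j(y)>0$, and
\[
\E[\omega_j(y)(a_j-u)^+]\le2N(a_j)/S_j=O(\eps).
\]
So $V(y)\le C\eps$ for all $y$. On compact subsets of the interiors of the blocks,
\eqref{eq:moments} and \eqref{eq:sharp} give the sharper uniform bound
$V(y)\le\frac\eps3(1-y)v'(y)\sigma(y)+O(\eps^2)$. The limit law of $\tau$ is
atomless, so these two bounds and \eqref{eq:mean0} yield
\begin{equation}\label{eq:mean}
\E Z_i\ge\int\psi X-\int e-\frac\eps3\int(1-y)v'\sigma\,x'\,dy-o(\eps).
\end{equation}

\step{4}{The second moment of $Z_i$.}
For $z>t$, we have almost surely
\[
\pi(z)-\pi(t)=\hat J\,\one\{t<\tau<z\}-\xi(z),\qquad
\hat J:=v(u)-(1-\gamma)B(t),
\]
where $0\le\xi(z)\le B(z)-B(t)$. Indeed, $\xi(z)$ equals $\alpha(B(z)-B(t))$ if both
bids win, and $\gamma(B(z)-B(t))$ if both lose. If only $B(z)$ wins, it equals
$\alpha(B(z)-B(t))+(1-\alpha)(b'-B(t))$, where the highest rival bid $b'$ lies in
$[B(t),B(z)]$. Hence
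\[
Z_i=\hat J\,\omega(\tau)-\rho,\qquad 0\le\rho\le\int_{(t,1)}\omega\,dB,\qquad
\E\rho\le C,
\]
where the last bound uses \eqref{eq:flow}. We claim that
\begin{equation}\label{eq:L2}
\E\big[(Z_i-J(\tau)\omega(\tau))^2\big]=o(1/\eps).
\end{equation}

Fix $\delta>0$. Eventually, every subinterval of $[0,1]$ of length $\delta/2$
contains $\tau$ with probability bounded away from zero. If $|u-t|>\delta$, there is
such an interval between $u$ and $t$, at distance at least $\delta/2$ from $u$. So
Lemma \ref{lem:stable}(i) gives $\Pr(|u-t|>\delta)=O(\eps^2)$, and this event
contributes $O(1)$ to \eqref{eq:L2}.

Now suppose $|u-t|\le\delta$. By \eqref{eq:local}, $\omega$ is supported in
$[t,t+2\delta]$. By Lemma \ref{lem:stable}(iii), the boundedness of bids and the
continuity of $\beta_0$, there is a nonrandom $\chi(\delta)$, tending to zero with
$\delta$, such that eventually
\[
(1-t)\,(B(y)-B(t))\le\chi(\delta)\quad\text{and}\quad
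(1-y)\,|\hat J-J(y)|\le\chi(\delta)
\]
for all $y\in[t,t+2\delta]$ with $y<1$. By \eqref{eq:flow},
$\rho\le C\chi(\delta)/\eps$ on this event, and $\E\omega(y)^2\le C(1-y)^2/\eps$. So
the event contributes at most $C(\chi(\delta)+\chi(\delta)^2)/\eps$ to
\eqref{eq:L2}. Letting $\delta\to0$ proves the claim.

The function $\eps\,\E\omega(y)^2$ is uniformly bounded. By \eqref{eq:moments}, it
eventually equals $\frac43(1-y)^2/\sigma(y)$ on compact subsets of the interiors of
the blocks. Therefore
\begin{equation}\label{eq:var}
\eps\,\E\big[J(\tau)^2\omega(\tau)^2\big]\to\frac43\int\frac{(1-y)^2J^2}{\sigma}\,x'\,dy
\le\frac{4M}{3sn},
\end{equation}
where the inequality uses $\sigma\ge\sigma^*$.

\step{5}{Summing over bidders.}
Write $\omega^i$ for bidder $i$'s weight function. For $i\ne k$, the product
$\omega^i(\tau_i)\omega^k(\tau_k)$ vanishes almost surely unless both $i$ and $k$
lose. In that case $\tau_i$ and $\tau_k$ equal the thresholds needed to beat the
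other $n-2$ bidders, and those thresholds are independent of $(u_i,t_i,u_k,t_k)$.
Conditioning on them and using \eqref{eq:flow} gives
$\E[\omega^i(\tau_i)\omega^k(\tau_k)]\le1$. So, by \eqref{eq:L2} and \eqref{eq:var},
the sum $Z=\sum_iZ_i$ satisfies
\[
\eps\,\E Z^2\le\frac{4M}{3s}+o(1).
\]
Apply Lemma \ref{lem:div} with $\lambda=\eps^2\sqrt{3s/(2M)}$. Here
$\lambda\|Z\|_\infty=O(\eps)$ and $\E_QZ\le0$. Since $s^3=6/M$, we obtain
\[
\E Z\le2\eps\sqrt{\frac{2M}{3s}}+o(\eps)=\frac23sM\eps+o(\eps).
\]
Now sum \eqref{eq:mean} over bidders and use Lemma \ref{lem:stable}(ii):
\[
\limsup\frac{R_0-\Rev_P}{\eps}\le\frac23sM+\frac13\int(1-y)v'\sigma^*\,nx'\,dy+o_K(1),
\]
where $o_K(1)\to0$ as $K\to\infty$. The integral equals $sM$. Letting $K\to\infty$
gives the bound $sM=(6M^2)^{1/3}$. \qed

\section{Proof of Proposition \ref{prop:general}}\label{app:general}

For a strategy $\beta$, put $J_\eps=v-W(\beta,\beta)+L(\beta)$ and
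\[
A_u(z)=\int_0^z\partial_1W(\beta(z),\beta(y))\,p_u(y)\,dy+L'(\beta(z))\int_z^1p_u .
\]
The first-order condition is $\beta'(z)A_z(z)=J_\eps(z)p_z(z)$. Under $P$, where
$p_u=x'$, it holds for $\beta_0$ and shows that $J>0$ on $(0,1]$. So the prior
$Q_\eps$ is well defined, and \eqref{eq:cost} and properties (a) and (b) of Appendix
\ref{app:dip} hold.

If $L\equiv0$, then $\beta_0$ still solves the first-order condition on $[0,y_0/2]$.
We keep it there and put $z_0=y_0/2$. If $L'>0$, put $z_0=0$ and $\beta(0)=0$. In
either case $A_z(z)$ is bounded away from zero on $[z_0,1]$, for all $\beta$
uniformly close to $\beta_0$. On this interval the condition is thus a Volterra
integro-differential equation with Lipschitz coefficients, which differ by $O(\eps)$
from those under $P$. Picard iteration and Gr\"onwall's inequality give a solution
$\beta=\beta_0+O(\eps)$ on $[z_0,1]$. Along it, $J_\eps'=v'-gJ_\eps$ for a bounded
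function $g$, and $J_\eps(z_0)\ge0$. So $J_\eps>0$ on $(z_0,1]$ and $\beta$ is
strictly increasing.

Let $A(z)$ now denote $A_u(z)$ computed with this $\beta$ and with $x'$ in place of
$p_u$. Then \eqref{eq:Au} holds, by (a) and (b). Step 4 of Appendix \ref{app:dip}
applies with $W(\beta,\beta)-L(\beta)$ in place of $(1-\gamma)\beta$. The only change
is that the lower bound $\min v'$ becomes another positive constant. In Step 5,
payments are bounded, $e(0)=0$, and again $e'=A\beta'+(v-J_\eps)x'$. So
\eqref{eq:benefit} holds, and the proof of Theorem \ref{thm:law}(i) applies. \qed

\end{document}
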